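\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ds}{\,ds}
\newcommand{\CK}{\mathcal C_K}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\cat}{cat}

\title[Morse theory with a causal Killing field]{Morse theory for geodesics of globally hyperbolic spacetimes with a causal Killing vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
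Let $(M,g)$ be a globally hyperbolic spacetime with a complete causal Killing field $K$ and a complete spacelike Cauchy hypersurface. Bartolo and Caponio proved that two points $p,q$ are joined by a geodesic exactly when the space $\CK(p,q)$ of connecting curves with constant Killing charge is non-empty. We show that the geodesics account for the whole homotopy type of this space. Each component contains one, their number is at least the Lusternik--Schnirelmann category, and for non-conjugate points they correspond to the cells of a CW model. We deduce that any two points of a non-contractible domain $I^+(O)\cap I^-(O)$, where $O$ is an orbit of $K$, are joined by infinitely many geodesics. Analytic examples with spherical Cauchy hypersurfaces show that non-contractibility of $M$ is not enough. The proof uses a single Palais--Smale functional, built from a Fefferman--Phong decomposition of $-g(K,K)$.
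\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Throughout, $(M,g)$ is a connected globally hyperbolic spacetime and $K$ is a complete, nowhere vanishing, future-directed Killing field with $g(K,K)\le0$. Its flow is denoted by $\Phi_t$. We assume that at least one of the following holds:
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=1.4cm]
\item\label{C1} $M$ has a complete smooth spacelike Cauchy hypersurface;
\item\label{C2} every inextendible geodesic orthogonal to $K$ is complete.
\end{enumerate}
Put $I=[0,1]$ and $\alpha=g(K,\cdot)$. For $p,q\in M$ consider the space, with its $H^1$ topology,
\[
\CK(p,q)=\{\gamma\in H^1(I,M):\ \gamma(0)=p,\ \gamma(1)=q,\ \alpha(\dot\gamma)\text{ is constant a.e.}\},
\]
and the energy $E(\gamma)=\frac12\int_0^1g(\dot\gamma,\dot\gamma)\ds$. Geodesics from $p$ to $q$ are always parametrized on $I$, and they belong to $\CK(p,q)$. Under \ref{C1}, Bartolo and Caponio \cite[Theorem~1]{BC} proved that such a geodesic exists whenever $\CK(p,q)\ne\emptyset$, and they left the question of multiplicity open. We prove that all of the topology of $\CK(p,q)$, and not only its non-emptiness, is detected by geodesics.

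For timelike $K$ this picture is classical. The space $\CK(p,q)$ was introduced by Giannoni and Piccione \cite{GP}, and Morse relations were obtained in \cite{GMPT,PT}. Candela, Flores and S\'anchez \cite{CFS} derived the necessary compactness from global hyperbolicity and \ref{C1}. They also observed that, if $M$ is not contractible, any two points are joined by infinitely many geodesics, as in Serre's theorem. For lightlike $K$ the existence criterion is due to Bartolo, Candela and Flores \cite{BCF}; see also their Theorem~8.4 for multiplicity. For causal $K$, multiplicity has been studied for a different problem, that of light rays from a point to an orbit of $K$, under a non-integrability assumption in \cite{CJM} and after a deformation of the metric in \cite{CGM}.

To describe the difficulty, fix a smooth spacelike Cauchy hypersurface $S$, chosen complete if \ref{C1} holds. As in \cite[Section~1]{BC}, the flow of $K$ gives $M=S\times\R$, $K=\partial_t$ and
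\[
g=g_0+\omega\otimes dt+dt\otimes\omega-\beta\,dt^2,\qquad \beta\ge0,\qquad \Lambda:=\beta+|\omega|_0^2>0 .
\]
The slices are Cauchy hypersurfaces, $t$ is a temporal function, $\alpha=\omega-\beta\,dt$, and
\begin{equation}\label{N}
\nabla t=N-\Lambda^{-1}\partial_t,\qquad N:=\omega^\sharp/\Lambda,\qquad \omega(N)+\beta/\Lambda=1 .
\end{equation}
We write $p=(x_0,t_0)$, $q=(x_1,t_1)$ and $\Delta t=t_1-t_0$. Where $\beta$ vanishes, the energy does not control $\dot t$, so $E$ need not satisfy the Palais--Smale condition on $\CK(p,q)$. The papers \cite{BCF,BC} avoid this by approximating $g$ with stationary metrics, but distinct geodesics may merge in the limit. We instead write $\beta$ as a sum of squares. This yields one Palais--Smale functional whose critical points are exactly the geodesics of $g$, on a manifold homotopy equivalent to $\CK(p,q)$.

Let $\cat_XB$ be the least number of open sets, contractible in $X$, that cover $B\subset X$, and let $\cat X=\cat_XX$. Our main result is the following.

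\begin{theorem}\label{main}
Let $(M,g)$ be globally hyperbolic, with a complete causal Killing field $K$, and assume \ref{C1} or \ref{C2}. For all $p,q\in M$ the space $\CK(p,q)$ is a smooth Hilbert manifold, possibly empty, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=1.2cm]
\item Each component of $\CK(p,q)$ contains a geodesic which minimizes $E$ on that component.
\item At least $\cat\CK(p,q)$ geodesics join $p$ to $q$. If this category is infinite, their energies are unbounded above.
\item Suppose that $p$ and $q$ are not conjugate along any geodesic. Then, for each geodesic $\gamma$ joining them, the Hessian of $E$ has finite index $\mu(\gamma)$ on $T_\gamma\CK(p,q)$. Moreover, $\CK(p,q)$ is homotopy equivalent to a CW complex with exactly one cell, of dimension $\mu(\gamma)$, for each such $\gamma$.
\end{enumerate}
\end{theorem}

Part (i) already contains \cite[Theorem~1]{BC}. Completeness is used only in Lemma~\ref{small}.

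Unlike in the stationary case, the topology of $\CK(p,q)$ is not determined by that of $M$. Let $\mathcal V$ be the family of compactly supported smooth vector fields $X$ on $S$ with $\omega(X)\in\beta\,C^\infty(S)$. These are projections of $K$-invariant fields orthogonal to $K$. Their values at $y$ span $T_yS$ if $\beta(y)>0$, and $\ker\omega_y$ if $\beta(y)=0$. We call \emph{leaves} the orbits of the group $\mathcal G$ generated by their flows. By Sussmann's theorem \cite{Sus}, a leaf is a connected immersed submanifold whose tangent spaces are spanned by the fields $\varphi_*X$, with $\varphi\in\mathcal G$ and $X\in\mathcal V$. Hence a leaf $L$ is either open, or a hypersurface on which $\beta=0$ and $TL=\ker\omega$. In the second case $L\times\R$ is a degenerate Killing horizon, and we call both $L$ and $L\times\R$ a \emph{horizon}. A \emph{domain} is a non-empty set $D=I^+(O)\cap I^-(O)$, where $O$ is an orbit of $K$. If $K$ is timelike, then $M$ is a domain and there are no horizons.

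\begin{theorem}\label{serre}
Under the hypotheses of Theorem~\ref{main}, let $p,q$ belong to a domain $D$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=1.2cm]
\item If $D$ contains no horizon, $\CK(p,q)$ is homotopy equivalent to the loop space of $D$.
\item If $D$ contains a horizon, $\cat\CK(p,q)=\infty$.
\item If $D$ is not contractible, or contains a horizon, then $p$ and $q$ are joined by a sequence of spacelike geodesics with $E\to+\infty$. Moreover, the number of timelike geodesics from $p$ to $\Phi_t(q)$ tends to infinity as $t\to+\infty$.
\end{enumerate}
\end{theorem}

One might expect that, in a non-contractible $M$, two points joined by one geodesic are joined by infinitely many. This is false, even for analytic metrics with compact Cauchy hypersurfaces. There may be exactly one geodesic if the points lie in a contractible domain (Example~\ref{ex1}), or in two different non-contractible domains (Example~\ref{ex2}). For general pairs, $\CK(p,q)$ can have the homotopy type of any finite complex (Example~\ref{ex3}).

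Section~\ref{lift} introduces the reduced functional, and Section~\ref{apriori} proves its compactness properties. Theorems~\ref{main} and~\ref{serre} are proved in Sections~\ref{morse} and~\ref{horizons}. Section~\ref{consequences} contains a causal form of the existence criterion and the examples.

\section{A lightlike lift and the reduced functional}\label{lift}

We regard $S$ as a closed submanifold of some $\R^d$. Sobolev norms refer to this embedding, and $\|\cdot\|_r$ is the norm of $L^r$.

\begin{lemma}\label{squares}
For some $m$ there is a locally $C^{1,1}$ map $b\colon S\to\R^m$ with $|b|^2=\beta$.
\end{lemma}

\begin{proof}
By a theorem of Fefferman and Phong \cite{FP} (see \cite{Guan,Bony} for detailed proofs), every non-negative $f\in C_c^\infty(\R^d)$ is a sum of squares of $C^{1,1}$ functions, whose number depends only on $d$. Extend $\beta$ to a smooth non-negative function on $\R^d$. Choose $\chi\in C_c^\infty((-1,1)^d)$ such that its translates $\chi_k$, $k\in\mathbb Z^d$, satisfy $\sum\chi_k^2=1$, and write $\beta=|b_k|^2$ on the support of $\chi_k$. For $k$ in a fixed class modulo $2$ the maps $\chi_kb_k$ have disjoint supports. Their sums over the $2^d$ classes form the components of $b$.
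\end{proof}

A \emph{pair} is an element $z=(x,u)$ of $H^1(I,S)\times L^2(I,\R^m)$. Its \emph{charge} and its energy are
\[
\kappa(z)=\omega(\dot x)-b(x)\cdot u\in L^2(I),\qquad Y(z)=\frac12\int_0^1\bigl(|\dot x|_0^2+|u|^2\bigr)\ds .
\]
When a pair is reparametrized, $u$ is transformed as a velocity. Let $\mathcal X$ be the Hilbert manifold of pairs with $x(0)=x_0$ and $x(1)=x_1$, and let $\PP=\PP(x_0,x_1)\subset\mathcal X$ consist of those whose charge is a constant $c=c(z)$. The \emph{reduced functional} is
\[
F\colon\PP\to\R,\qquad F(z)=Y(z)+c(z)\,\Delta t .
\]
Minimizing $F$ in $u$, for fixed $x$ and $c$, gives the singular functional $U_{x,c}$ of \cite[Section~3]{BC}.

For any pair $z$ and any absolutely continuous function $t$, the curve $\gamma=(x,t)$ satisfies
\begin{equation}\label{key}
g(\dot\gamma,\dot\gamma)+|u-\dot t\,b(x)|^2=|\dot x|_0^2+|u|^2+2\kappa(z)\,\dot t .
\end{equation}
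Geometrically, this says that $\partial_t$ is lightlike for the metric $g+|dy-b\,dt|^2$ on $M\times\R^m$. Define
\[
\iota\colon\CK(p,q)\to\PP,\qquad \iota(x,t)=(x,\dot t\,b(x)).
\]
Then $\kappa(\iota\gamma)=\alpha(\dot\gamma)$, and $F\circ\iota=E$ by \eqref{key}.

\begin{lemma}\label{manifold}
$\CK(p,q)$ is a smooth Hilbert manifold, and $\PP$ is a closed $C^{1,1}$ submanifold of $\mathcal X$. The differential of $\kappa\colon\mathcal X\to L^2(I)/\R$ has right inverses which are uniformly bounded on bounded subsets of $\mathcal X$.
\end{lemma}

\begin{proof}
The map $\kappa$ is locally $C^{1,1}$, because $x\mapsto b\circ x$ is locally $C^{1,1}$ from $H^1$ to $C^0$. For $f\in H^1_0(I)$, \eqref{N} gives
\begin{equation}\label{lin}
d\kappa(z)\bigl[fN,\,-\dot f\,b/\Lambda\bigr]=\dot f+af,\qquad a=(\mathcal L_N\omega)(\dot x)-db(N)\cdot u\in L^2(I).
\end{equation}
Given $h\in L^2(I)$ and $k\in\R$, the function $f(s)=\int_0^s\exp(-\int_r^sa)\,(h(r)+k)\,dr$ solves $\dot f+af=h+k$. There is exactly one $k$ for which $f(1)=0$, and then $\|f\|_{H^1}\le C\|h\|_2$, where $C$ depends only on a bound for $\|a\|_2$. This proves the assertions about $\kappa$ and $\PP$. The same argument applies to the smooth map $\gamma\mapsto\alpha(\dot\gamma)$, whose derivative in the direction $f\nabla t$ is $\dot f+(\mathcal L_{\nabla t}\alpha)(\dot\gamma)f$.
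\end{proof}

\begin{proposition}\label{critical}
The map $\iota$ restricts to a bijection from the geodesics joining $p$ to $q$ onto the critical points of $F$.
\end{proposition}

\begin{proof}
The functional $F$ is the restriction of $Y+\Delta t\int_0^1\kappa\ds$ to $\PP$. By Lemma~\ref{manifold}, $z\in\PP$ is critical if and only if it is a critical point on $\mathcal X$ of $Y+\int_0^1\lambda\kappa\ds$, for some $\lambda\in L^2(I)$ with $\int_0^1\lambda\ds=\Delta t$. Such a multiplier $\lambda$ is unique. Put $t(s)=t_0+\int_0^s\lambda$. By \eqref{key},
\begin{equation}\label{lagr}
Y(z)+\int_0^1\lambda\,\kappa(z)\ds=E(x,t)+\frac12\|u-\lambda\,b(x)\|_2^2 .
\end{equation}
Thus criticality means that $u=\dot t\,b(x)$ and $\partial_xE(x,t)=0$. When $u=\dot t\,b(x)$, the condition $z\in\PP$ says that $\omega(\dot x)-\beta\dot t$ is constant, that is, $\partial_tE(x,t)=0$. Finally, the critical points of $E$ among $H^1$ curves from $p$ to $q$ are the geodesics.
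\end{proof}

\section{A priori estimates}\label{apriori}

Global hyperbolicity controls the pairs whose charge is not small, and completeness controls the remaining ones.

\begin{lemma}\label{timelike}
If $z=(x,u)$ has constant charge $c\ne0$, then $x$ lifts to a timelike curve along which $t$ changes by $1+Y(z)/|c|$. The lift is future-directed if $c<0$ and past-directed if $c>0$.
\end{lemma}

\begin{proof}
Let $c<0$ and set $\dot t=1+(|\dot x|_0^2+|u|^2)/(2|c|)$. By \eqref{key}, $g(\dot\gamma,\dot\gamma)\le2c<0$ almost everywhere. Parametrized by $t$, the curve is Lipschitz with future-directed timelike velocity almost everywhere; in particular its endpoints are chronologically related. If $c>0$, change the sign of $\dot t$.
\end{proof}

\begin{lemma}\label{small}
Given $x_0\in S$ and $Y_0>0$, there are $\delta\in(0,1]$ and a compact set $\mathcal K\subset S$ with the following property. Every pair with $x(0)=x_0$, $Y\le Y_0$ and constant charge $c\in[-\delta,\delta]$ satisfies $x(I)\subset\mathcal K$.
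\end{lemma}

\begin{proof}
Under \ref{C1} this follows from the Hopf--Rinow theorem. Assume \ref{C2}. Let $\phi(y)=|y-x_0|^2$ on $S\subset\R^d$, and consider the compact set $A=\{\phi\le Y_0\}$. For $y\in A$ and $c\in\R$, let $\gamma_{y,c}$ be the geodesic issuing from $(y,0)$ with $g(\dot\gamma_{y,c}(0),\cdot)=d\phi_y+c\,dt$. The geodesics $\gamma_{y,0}$ are orthogonal to $K$, so they are defined on $I$. By continuous dependence, there are $\delta\in(0,1]$ and a relatively compact open set $V\subset S$ such that $\gamma_{y,c}$ is defined on $I$ and projects into $V$ whenever $y\in A$ and $|c|\le\delta$. We claim that $\mathcal K=\overline V$ works.

Otherwise some pair as in the statement reaches a point $y_1\notin V$ at a first time $s_1>0$. Choose a complete metric $g_0'$ on $S$ equal to $g_0$ near $\overline V$, and let $g'$ be the Lorentzian metric defined by $g_0',\omega,\beta$. Minimize
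\[
\phi(x(0))+\frac12\int_0^{s_1}\bigl(g_0'(\dot x,\dot x)+|u|^2\bigr)\ds
\]
among pairs on $[0,s_1]$ with the given charge $c$, with $x(s_1)=y_1$, and with $x(0)$ free. A minimizer exists, because $g_0'$ is complete and the constraint is preserved by weak limits. The minimum is at most $Y_0$, so the minimizer starts at some $y\in A$.

The constraint is a submersion onto $L^2$ by \eqref{lin}, since $\dot f+af=h$, $f(s_1)=0$ is always solvable. Hence there is a multiplier $\lambda\in L^2$. By \eqref{lagr} for $g'$, the curve $\gamma(s)=(x(s),\int_0^s\lambda)$ is a $g'$-geodesic with $\alpha(\dot\gamma)=c$. The natural boundary condition at $s=0$ is $g(\dot\gamma(0),\cdot)=d\phi_y$ on $T_yS$. Therefore $\gamma=\gamma_{y,c}$ up to the first time at which $x$ leaves $V$. As $\gamma_{y,c}$ projects into $V$, there is no such time, contradicting $x(s_1)=y_1$.
\end{proof}

\begin{proposition}\label{PS}
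The sublevels of $F$ are bounded in $\mathcal X$. The functional $F$ is bounded below and satisfies the Palais--Smale condition on $\PP$.
\end{proposition}

\begin{proof}
Let $F(z)\le a$ with $a>0$, so that $Y(z)\le a+|c||\Delta t|$. Take $\delta$ from Lemma~\ref{small} with $Y_0=a+|\Delta t|$. If $|c|\le\delta$, then $x$ stays in a fixed compact set. If $|c|\ge\delta$, Lemma~\ref{timelike} shows that $x$ stays in the projection of
\[
\bigl(J^+(p)\cup J^-(p)\bigr)\cap\{|t-t_0|\le1+a/\delta+|\Delta t|\},
\]
which is compact because the slices are Cauchy hypersurfaces. On a compact set we have $|c|=|\int_0^1\kappa\ds|\le C\sqrt Y$, hence $Y\le a+C|\Delta t|\sqrt Y$. Thus $Y$ and $c$ are bounded on the sublevel, which proves the first two assertions.

Let $z_n=(x_n,u_n)$ be a Palais--Smale sequence. We may assume that it converges weakly to $z=(x,u)$, with $x_n\to x$ uniformly. The constants $\kappa(z_n)$ converge weakly, hence strongly, to $\kappa(z)$, so $z\in\PP$. Let $\Pi(y)$ be the orthogonal projection of $\R^d$ onto $T_yS$, and put
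\[
\xi_n=\Pi(x_n)(x_n-x),\qquad \zeta_n=(\xi_n,u_n-u)\in T_{z_n}\mathcal X .
\]
Then $\xi_n\to0$ uniformly and $\dot\xi_n=\dot x_n-\dot x+o(1)$ in $L^2$. It follows that
\[
d\kappa(z_n)[\zeta_n]=\kappa(z_n)-\kappa(z)+o(1)\longrightarrow0\quad\text{in }L^2.
\]
By Lemma~\ref{manifold}, $\zeta_n$ differs by $o(1)$ from a bounded sequence tangent to $\PP$. Consequently $dY(z_n)[\zeta_n]\to0$. After extending $g_0$ to a family of scalar products on $\R^d$, this reads
\[
\int_0^1\bigl(g_0|_{x_n}(\dot x_n,\dot x_n-\dot x)+u_n\cdot(u_n-u)\bigr)\ds\longrightarrow0 .
\]
Together with weak convergence, this gives $z_n\to z$ strongly.
\end{proof}

\section{The homotopy equivalence and proof of Theorem~\ref{main}}\label{morse}

We first show that a charge which is nearly constant in $L^1$ can be made constant in a canonical way. Let $\psi_r$ be the local flow of $\nabla t$. It commutes with $\Phi$ and projects to the flow of $N$.

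\begin{lemma}\label{correction}
Let $\mathcal K\subset S$ be compact, $\mathcal K'$ a compact neighborhood of it, and $R>0$. There are $\varepsilon_0,C>0$ with the following property. Let $\gamma=(x,t)\in H^1(I,\mathcal K\times\R)$, $v\in L^2(I,\R^m)$, $c\in\R$, and let $b'\colon\mathcal K'\to\R^m$ be $R$-Lipschitz. Suppose that
\[
\|\dot x\|_1+\|\dot t\|_1+\|v\|_1\le R,\qquad \varepsilon:=\|\alpha(\dot\gamma)-b'(x)\cdot v-c\|_1\le\varepsilon_0 .
\]
Then there are $f\in H^1_0(I)$ and $\tilde c\in\R$, with $\|f\|_\infty+|\tilde c-c|\le C\varepsilon$, such that the curve $\tilde\gamma(s)=\psi_{f(s)}(\gamma(s))=(\tilde x(s),\tilde t(s))$ satisfies
\[
\alpha(\dot{\tilde\gamma})-b'(\tilde x)\cdot v=\tilde c .
\]
The function $f$ does not depend on $c$, and it depends continuously on $(\gamma,v,b')\in H^1\times L^2\times C^0$.
\end{lemma}

\begin{proof}
Choose $r_0>0$ such that the flow of $N$ carries $\mathcal K$ into $\mathcal K'$ for times $|r|\le r_0$. Since $\alpha(\nabla t)=1$, the equation to be solved is
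\[
\dot f=\tilde c-A(s,f),\qquad A(s,r)=(\psi_r^*\alpha)(\dot\gamma(s))-b'\bigl(\psi_r\gamma(s)\bigr)\cdot v(s).
\]
Extend $A$ to be constant in $r$ for $r\ge r_0$ and for $r\le-r_0$. It is Lipschitz in $r$, with a constant bounded by a multiple of $|\dot x|+|\dot t|+|v|$. The $L^1$ norm of this bound is at most some $L=L(\mathcal K',R)$.

Let $f_k$ solve $\dot f=k-A(s,f)$, $f(0)=0$. For $k'>k$, the difference $h=f_{k'}-f_k$ solves $\dot h=k'-k+ah$ with $\|a\|_1\le L$. Therefore
\[
h(1)\ge e^{-L}(k'-k),\qquad \|h\|_\infty\le e^L(k'-k),
\]
and there is exactly one $\tilde c$ with $f_{\tilde c}(1)=0$. Gronwall's inequality gives $\|f_c\|_\infty\le e^L\varepsilon$. Hence $|\tilde c-c|\le e^{2L}\varepsilon$ and $\|f_{\tilde c}\|_\infty\le(e^L+e^{3L})\varepsilon$, which is at most $r_0$ if $\varepsilon_0$ is small. The same estimates show that $(f_{\tilde c},\tilde c)\in C^0\times\R$ depends continuously on the data. The equation then gives continuity of $\dot f_{\tilde c}$ in $L^2$.
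\end{proof}

Note that $f=0$ when $\varepsilon=0$. If a pair $z=(x,u)$ has nearly constant charge, we can apply the lemma to $\gamma=(x,0)$, $v=u$ and $b'=b$. We obtain the pair
\begin{equation}\label{Rz}
\mathcal R(z)=\bigl(\tilde x,\ u+\dot{\tilde t}\,b(\tilde x)\bigr),
\end{equation}
which has the same endpoints as $z$ and constant charge $\tilde c$.

\begin{proposition}\label{equivalence}
The map $\iota\colon\CK(p,q)\to\PP$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Let $\mathcal Z$ be the space of all $(\gamma,v)$, where $\gamma=(x,t)$ is an $H^1$ curve from $p$ to $q$, $v\in L^2(I,\R^m)$, and $\alpha(\dot\gamma)-b(x)\cdot v$ is a constant $c$. The map $(\gamma,v)\mapsto\bigl((x,v+\dot t\,b(x)),t\bigr)$ identifies $\mathcal Z$ with the product of $\PP$ and an affine space. Under this identification, $\iota$ is the inclusion $\CK(p,q)=\{v=0\}\subset\mathcal Z$ followed by the projection to $\PP$.

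A weak equivalence between metrizable Hilbert manifolds is a homotopy equivalence \cite{PalH}. It therefore suffices to deform any compact family in $\mathcal Z$ into $\{v=0\}$, without moving the members that already satisfy $v=0$. We do this in two steps, each with parameter $\theta\in I$.

\emph{Step 1: making $v$ vanish near the zeros of $b$.} Let $\chi\colon[0,\infty)\to I$ be Lipschitz, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $\eta>0$ put
\[
\chi_\theta=1-\theta+\theta\chi(|b|/\eta),\qquad b_\theta=\chi_\theta b .
\]
On compact sets the maps $b_\theta$ are Lipschitz uniformly in $\theta$ and $\eta$, and $|b_\theta-b|\le2\eta$. For small $\eta$, Lemma~\ref{correction} thus applies to $(\gamma,v,b_\theta)$ throughout the family. If $\tilde\gamma_\theta$ is the corrected curve, then $(\tilde\gamma_\theta,\chi_\theta(\tilde x_\theta)v)$ is a homotopy in $\mathcal Z$. At its end, $v=0$ wherever $\beta(x)\le\eta^2$.

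\emph{Step 2: absorbing $v$ into $\dot t$.} On the new family, $h=b(x)\cdot v/\max\{\beta(x),\eta^2\}$ varies continuously in $L^2$ and satisfies $\beta h=b\cdot v$. For $\delta>0$ put
\[
w=h-\frac{k}{\beta(x)+\delta},
\]
where the constant $k$ is chosen so that $\int_0^1w\ds=0$. Then $\|k/(\beta+\delta)\|_1\le\|h\|_1$, so $\|w\|_1\le2\|h\|_1$ for every $\delta$. The curve $\gamma_\theta(s)=(x(s),t(s)+\theta\int_0^sw)$ joins $p$ to $q$, and with $v_\theta=(1-\theta)v$ we have
\[
\alpha(\dot\gamma_\theta)-b(x)\cdot v_\theta=c+\theta k-\theta\delta\,\frac{k}{\beta+\delta}.
\]
The last term has $L^1$ norm at most $\delta\|h\|_1$. For small $\delta$, Lemma~\ref{correction} turns $(\gamma_\theta,v_\theta)$ into a homotopy in $\mathcal Z$ which ends in $\{v=0\}$. Neither step moves a member with $v=0$.
\end{proof}

Although $\PP$ is only of class $C^{1,1}$, the functional $F$ has a second order expansion at each critical point.

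\begin{lemma}\label{hessian}
Let $\gamma$ be a geodesic along which $p$ and $q$ are not conjugate. In a $C^{1,1}$ chart of $\PP$ centered at $\iota(\gamma)$,
\[
F(\zeta)=E(\gamma)+\tfrac12Q(\zeta)+\varrho(\zeta),\qquad \varrho(\zeta)=O(|\zeta|^3),\quad d\varrho(\zeta)=O(|\zeta|^2),
\]
where $Q$ is a quadratic form represented by an invertible operator. The index of $Q$ is finite and equals $\mu(\gamma)$.
\end{lemma}

\begin{proof}
Write $\gamma=(x_*,t_*)$ and $\lambda=\dot t_*$, and use the $C^{1,1}$ coordinates $(x,v)$ on $\mathcal X$, where $v=u-\lambda\,b(x)$. By \eqref{lagr}, $F$ is the restriction to $\PP$ of $E(x,t_*)+\frac12\|v\|_2^2$. This function is \emph{smooth} in $(x,v)$, and its differential vanishes at $(x_*,0)$. In a smooth chart for $(x,v)$, write $\PP$ as a $C^{1,1}$ graph over its tangent space $\mathsf T$. Taylor's formula then gives the expansion, with
\[
Q(\xi,\nu)=E_{xx}[\xi,\xi]+\|\nu\|_2^2,\qquad \mathsf T=\{(\xi,\nu):\ \ell(\xi)-b\cdot\nu\text{ is constant}\}.
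\]
Here $b=b(x_*)$, and $\ell$ is the differential at $x_*$ of $x\mapsto\omega(\dot x)-\beta(x)\lambda$. The form $Q$ is a compact perturbation of a coercive one. So its index is finite, and it is invertible if its kernel is trivial.

The Hessian of $E$ at $\gamma$ is
\begin{equation}\label{Ehess}
E''[(\xi,\tau),(\xi',\tau')]=E_{xx}[\xi,\xi']+\int_0^1\bigl(\dot\tau\,\ell(\xi')+\dot\tau'\ell(\xi)-\beta\dot\tau\dot\tau'\bigr)\ds .
\end{equation}
Let $(\xi,\nu)$ be in the kernel of $Q$ on $\mathsf T$. By the multiplier rule there is $\tau\in H^1_0(I)$ such that
\[
E_{xx}[\xi,\xi']+\int_0^1\bigl(\nu\cdot\nu'+\dot\tau\,(\ell(\xi')-b\cdot\nu')\bigr)\ds=0\qquad\text{for all }\xi',\nu'.
\]
Hence $\nu=\dot\tau b$, and $\ell(\xi)-\beta\dot\tau$ is constant. By \eqref{Ehess}, $(\xi,\tau)$ lies in the kernel of $E''$, so it is a Jacobi field vanishing at both ends. Thus $(\xi,\tau)=0$ and $\nu=0$.

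It remains to compare the indices. The space $T_\gamma\CK(p,q)$ consists of the $(\xi,\tau)$ for which $\ell(\xi)-\beta\dot\tau$ is constant. The map $j(\xi,\tau)=(\xi,\dot\tau b)$ sends it into $\mathsf T$, and $Q\circ j=E''$ on it. Let $W$ be the $L^2$ closure of $\{\dot\tau b:\tau\in H^1_0\}$. Then $W^\perp=\{\nu:b\cdot\nu\text{ is constant}\}$. Hence $\mathsf T$ is the $Q$-orthogonal sum of $\mathsf T_0=\{(\xi,\nu)\in\mathsf T:\nu\in W\}$ and of $\{0\}\times W^\perp$, on which $Q$ is positive. Given $(\xi,\nu)\in\mathsf T_0$, choose $\tau_n$ with $\dot\tau_nb\to\nu$. Then $\ell(\xi)-\beta\dot\tau_n$ tends to a constant in $L^2$. By the proof of Lemma~\ref{manifold}, there are $f_n\to0$ in $H^1_0$ with $(\xi,\tau_n)+f_n\nabla t\in T_\gamma\CK(p,q)$. So the image of $j$ is dense in $\mathsf T_0$, and the indices agree.
\end{proof}

We shall use the following standard facts \cite{PalLS,PalM}. Let $X$ be a Riemannian Hilbert manifold of class $C^{1,1}$ with complete components. Let $f\in C^1(X)$ be bounded below and satisfy the Palais--Smale condition. Then:
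\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=1.4cm]
\item\label{P1} $f$ attains its infimum on each component;
\item\label{P2} for closed $B\subset X$, there are at least $\cat_XB$ critical points with $f\le\sup_Bf$;
\item\label{P3} if $[a,a']$, with $a'\le+\infty$, contains no critical value, then $\{f\le a\}$ is a strong deformation retract of $\{f\le a'\}$;
\item\label{P4} $\cat_X\{f\le a\}<\infty$ for every $a\in\R$.
\end{enumerate}
They apply to $F$ by Lemma~\ref{manifold} and Proposition~\ref{PS}.

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{equivalence}, $\iota$ induces a bijection between components. By \ref{P1} and Proposition~\ref{critical}, the minimum of $F$ on a component of $\PP$ is attained at $\iota(\gamma)$ for some geodesic $\gamma$. Since $F\circ\iota=E$, this proves (i).

The first assertion of (ii) is \ref{P2} with $B=\PP$. If the critical values are bounded above, \ref{P3} and \ref{P4} give $\cat\PP<\infty$, which proves the second.

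For (iii), Lemma~\ref{hessian} shows that the critical points are isolated, so each sublevel contains finitely many. Near each of them, replace $\varrho(\zeta)$ by $\chi(2|\zeta|/\varepsilon)\varrho(\zeta)$, where $\chi$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. The differential of the new remainder is $O(|\zeta|^2)$ uniformly in $\varepsilon$, whereas $|dQ(\zeta)|\ge C^{-1}|\zeta|$. Choose the radii $\varepsilon$ so small that the balls are disjoint, each sublevel meets finitely many of them, and the new remainder is dominated in this sense by $Q$. We obtain a $C^1$ function $\tilde F$ which is bounded below, satisfies the Palais--Smale condition, and has the same critical points as $F$.

Near $\iota(\gamma)$, after a linear change of coordinates, $\tilde F=E(\gamma)-|\zeta_-|^2+|\zeta_+|^2$ with $\zeta_-\in\R^{\mu(\gamma)}$. The cell-attachment argument of \cite[Theorems~3.2 and~3.5]{Mil} uses only this normal form, the deformation property \ref{P3}, and the fact that $\PP$ is dominated by a CW complex \cite{PalH}. It shows that $\PP$ has the stated homotopy type, and Proposition~\ref{equivalence} concludes the proof.
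\end{proof}

\section{Horizons and proof of Theorem~\ref{serre}}\label{horizons}

Let $\HH\subset S$ be the union of the horizons. It is closed, since its complement is the union of the open leaves. We write $e^X$ for the time-one flow of a vector field $X$.

\begin{lemma}\label{box}
Every point of $\HH$ has a coordinate box $(\xi,\rho)$, with $\rho$ real and $\omega(\partial_\rho)>0$, such that each slice $\{\rho=\rho_*\}$ which meets $\HH$ is an open subset of a horizon. We call these slices \emph{plaques}. While a pair of constant charge $c$ runs in the box:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=1.2cm]
\item if $c<0$ and $\rho(x(s))\le\rho_*$, then $\rho(x(s'))<\rho_*$ for all $s'>s$, and symmetrically if $c>0$;
\item if $c=0$ and $x$ meets a plaque, it stays in that plaque.
\end{enumerate}
In particular, a pair of charge zero stays in one leaf.
\end{lemma}

\begin{proof}
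At $y\in\HH$ we have $\omega(N)=1$. Choose compactly supported sections $X_1,\dots,X_{n-1}$ of $\ker\omega$ which form a basis at $y$, where $n=\dim S$. They belong to $\mathcal V$, so each slice of the chart
\[
(\xi,\rho)\mapsto e^{\xi_1X_1}\circ\dots\circ e^{\xi_{n-1}X_{n-1}}\circ e^{\rho N}(y)
\]
lies in one leaf. This gives the box. Both $b$ and $d\rho-\omega/\omega(\partial_\rho)$ vanish at the points of a plaque $\{\rho=\rho_*\}$, hence they are $O(|\rho-\rho_*|)$. Since $\omega(\dot x)=c+b\cdot u$, the function $r=\rho(x)-\rho_*$ satisfies
\[
\dot r=c/\omega(\partial_\rho)+ar,\qquad |a|\le C(|\dot x|+|u|).
\]
So the derivative of $r\exp(-\int a)$ has the sign of $c$, which proves (a) and (b). If $c=0$, then $x^{-1}(L)$ is open for each horizon $L$, while $x^{-1}(\HH)$ is closed. Thus $x$ lies either in one horizon or in one component of $S\setminus\HH$, and such a component is a leaf.
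\end{proof}

Write $y\prec y'$ if $(y,t)\ll(y',t')$ for some $t,t'$. This relation on $S$ is open and transitive. A domain has the form $D=D_0\times\R$, with $D_0=\{y:o\prec y\prec o\}$ for some $o\in S$. Let $\PP^-(y,y')\subset\PP(y,y')$ be the open set where $c<0$.

\begin{lemma}\label{order}
We have $y\prec y'$ if and only if $\PP^-(y,y')\ne\emptyset$. The sets $\{y:o\prec y\}$ and $\{y:y\prec o\}$ are unions of leaves. The set $D_0$ is an open connected union of leaves, and if $x_0,x_1\in D_0$, every pair in $\PP(x_0,x_1)$ stays in $D_0$.
\end{lemma}

\begin{proof}
A smooth future-directed timelike curve has $\alpha(\dot\gamma)<0$, and can be reparametrized so that $\alpha(\dot\gamma)$ is constant. Together with Lemma~\ref{timelike}, this proves the first claim.

Let $X\in\mathcal V$, with $\omega(X)=\beta h$. By \eqref{N}, an integral curve of $X-\varepsilon N$, together with $u=(h+\varepsilon/\Lambda)b$, is a pair of charge $-\varepsilon$. Suppose that $o\prec y$ and $y'=e^X(y)$. For small $\varepsilon>0$, the integral curve on $I$ which ends at $y'$ starts at a point $y_\varepsilon$ close to $y$. Hence $o\prec y_\varepsilon\prec y'$. The set $\{y:y\prec o\}$ is treated symmetrically.

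Let $x_0,x_1\in D_0$. A pair from $x_0$ to $x_1$ with $c\ne0$ stays in $D_0$ by transitivity, and one with $c=0$ stays in the leaf of $x_0$. Since $x_0\prec x_1$, such pairs exist, so $D_0$ is connected.
\end{proof}

For the rest of this section $x_0,x_1\in D_0$. The next result is an analogue of theorems on horizontal path spaces in sub-Riemannian geometry \cite{Ge,BL}, but it needs no bracket condition.

\begin{proposition}\label{nohorizon}
Suppose that $D$ contains no horizon. Let $\Omega$ be the space of continuous paths in $D_0$ from $x_0$ to $x_1$. Then $\pi\colon\PP\to\Omega$, $\pi(x,u)=x$, is a homotopy equivalence. For every compact $B\subset\Omega$ there is a compact $B'\subset\PP^-(x_0,x_1)$ with $\cat_\PP B'\ge\cat_\Omega B$.
\end{proposition}

\begin{proof}
\emph{Step 1: replacing paths by pairs of charge zero.} Let $B\subset\Omega$ be compact, and let $A\subset D_0$ be the union of the images of its elements. By Lemma~\ref{order}, $D_0$ is a single open leaf. Hence finitely many fields $Z_i=(\varphi_i)_*X_i$, with $\varphi_i\in\mathcal G$ and $X_i\in\mathcal V$, span $TS$ along $A$. By the implicit function theorem, there is a continuous map $\tau(y,y')\in\R^k$, defined for $y\in A$ and $|y'-y|\le\varepsilon_1$, such that
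\[
y'=e^{\tau_1Z_1}\circ\dots\circ e^{\tau_kZ_k}(y).
\]
Since $e^{\tau_iZ_i}=\varphi_i\circ e^{\tau_iX_i}\circ\varphi_i^{-1}$, the point $y'$ is reached from $y$ along a fixed number of integral curves of fields in $\mathcal V$. These form a pair $w(y,y')$ of charge zero, which depends continuously on $(y,y')$.

Choose $J$ such that $|x(s)-x(s')|\le\varepsilon_1$ whenever $x\in B$ and $|s-s'|\le1/J$. If $x$ is an element of $B$, or a final segment of one rescaled to $I$, put $y_j=x(j/J)$ and define the concatenation
\[
\sigma(x)=\prod_{j=1}^Jw(y_{j-1},y_{j-1})^{-1}\,w(y_{j-1},y_j).
\]
This pair has charge zero and depends continuously on $x$. The paths $w(y_{j-1},x(s))$, for $(j-1)/J\le s\le j/J$, fill a square between the $j$-th factor and the $j$-th piece of $x$. Therefore $\pi\circ\sigma$ is homotopic to the inclusion $B\to\Omega$.

\emph{Step 2: $\sigma\circ\pi$ is homotopic to the identity on compact sets.} Let $z$ have constant charge $c$, and let $z'$ be a pair of charge zero starting where $z$ ends. Denote by $z*_\varepsilon z'$ the pair which runs through $z$ on $[0,1-\varepsilon]$ and through $z'$ on $[1-\varepsilon,1]$. Its charge is at $L^1$ distance $2\varepsilon|c|$ from $c$, and the $L^1$ norms of its components $\dot x$ and $u$ do not depend on $\varepsilon$. So, on compact families and for small $\varepsilon$, the correction $\mathcal R(z*_\varepsilon z')$ of \eqref{Rz} is defined and continuous.

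Let $z=(x,u)$ range over a compact subset of $\pi^{-1}(B)$. With segments rescaled to $I$, consider the homotopy in $\PP$
\[
(z,r)\mapsto\mathcal R\bigl(z|_{[0,r]}*_\varepsilon\sigma(x|_{[r,1]})\bigr),\qquad r\in I .
\]
At $r=0$ it gives a reparametrization of $\sigma(x)$, which is homotopic to $\sigma(x)$. At $r=1$ the second factor is a power of $w(x_1,x_1)^{-1}w(x_1,x_1)$, which contracts to the constant pair through loops of charge zero. Performing this contraction and then letting $\varepsilon\to0$, we arrive at $z$.

Steps 1 and 2 show that $\pi$ induces a bijection on free homotopy classes of maps from any compact space. The components of $\Omega$ are simple spaces, so free and based homotopy classes of spheres in $\Omega$ coincide. It follows that $\pi$ is a weak equivalence. Both spaces have the homotopy type of CW complexes, so $\pi$ is a homotopy equivalence.

\emph{Step 3: negative charge.} Fix $z_0\in\PP^-(x_0,x_0)$. For small $\varepsilon$, Lemma~\ref{correction} shows that $x\mapsto\mathcal R(z_0*_\varepsilon\sigma(x))$ maps $B$ onto a compact set $B'\subset\PP^-(x_0,x_1)$. By scaling the function $f$ of that lemma to zero, we see that the composition of this map with $\pi$ is homotopic to left multiplication by the loop $\pi(z_0)$. This multiplication is a homotopy equivalence of $\Omega$, so $\cat_\PP B'\ge\cat_\Omega B$.
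\end{proof}

In the presence of horizons, the topology comes from the order in which a path crosses them. The last step below adapts the argument by which homotopy idempotents produce Thompson's group \cite{FrH,HH}.

\begin{proposition}\label{withhorizon}
If $D$ contains a horizon, then $\PP^-(x_0,x_1)$ contains compact sets of arbitrarily large category in $\PP$.
\end{proposition}

\begin{proof}
\emph{Step 1: holonomy.} For $z\in\PP^-(y,y')$ let $T(z)=x^{-1}(\HH)\subset I$. Let $\HH^\delta$ be the disjoint union of the horizons, each with its manifold topology. Topologize $\mathcal E=\{(z,s):s\in T(z)\}$ through the map $(z,s)\mapsto(z,s,x(s))\in\PP^-(y,y')\times I\times\HH^\delta$. We claim that $\mathcal E\to\PP^-(y,y')$ is a covering, possibly with empty fibers.

Fix $z$ and $s\in T(z)$. Choose a box around $x(s)$ and a neighborhood $J=[s_-,s_+]$ of $s$ in $I$ which $x$ maps into the box. By Lemma~\ref{box},
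\[
\rho(x(s_-))>\rho(x(s))>\rho(x(s_+)),
\]
except that the first inequality is an equality if $s=0$, and the second if $s=1$. Hence there are open neighborhoods $V$ of $z$ and $J'\subset J$ of $s$ with the following property: for $z',z''\in V$ and $s'\in J'\cap T(z')$, the path $x''|_J$ meets the plaque through $x'(s')$, at a parameter interior to $J$ in $I$. In the exceptional cases one uses Lemma~\ref{box}(a) for $z'$, and the fact that $x'$ and $x''$ have the same endpoints. By Lemma~\ref{box}(a) this parameter is unique, so it is continuous in $z''$. Thus $(z',s')$ lies on a continuous section over $V$ with open image.

Finitely many of the sets $J'$ cover $T(z)$, and hence $T(z')$ for all $z'$ near $z$. So over a small connected neighborhood of $z$, every point of $\mathcal E$ lies on such a section. Since $\mathcal E$ is Hausdorff, two of these sections are equal or disjoint. This proves the claim.

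Distinct lifts of a path never have the same parameter $s$, so they keep their order. A path in $\PP^-(y,y')$ from $z$ to $z'$ therefore induces an increasing bijection $T(z)\to T(z')$, its \emph{holonomy}, which depends only on the homotopy class of the path. It preserves $T^*=T\setminus\{0\}$.

\emph{Step 2: the set $\PP^{\rm h}=\{z\in\PP^-(x_0,x_1):T(z)\neq\emptyset\}$ is a union of components of $\PP$.} It is open by Step 1. A limit $z$ of its elements meets $\HH$ and has $c\le0$, so we need only exclude $c=0$. In that case $x$ lies in a horizon. Choose $0=s_0<\dots<s_k=1$ such that each $x([s_{i-1},s_i])$ lies in a plaque $P_i$. Near $x(s_i)$ the plaques $P_i$ and $P_{i+1}$ coincide, and they have the same negative side, since the sides are determined by $\omega$. Let $z'\in\PP^-(x_0,x_1)$ be close to $z$. It starts on $P_1$. By Lemma~\ref{box}(a) and induction, $x'(s_i)$ lies strictly on the negative side of $P_i$ for each $i\ge1$. This contradicts $x'(1)=x_1\in P_k$.

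\emph{Step 3: products.} Consecutive pairs $z_1,z_2$ with charges $c_1,c_2<0$ can be concatenated as in \cite[Section~5]{BC}. The product $z_1z_2$ runs through $z_1$ on $[0,c_1/(c_1+c_2)]$ and through $z_2$ on the rest of $I$, and it has charge $c_1+c_2$. This product is continuous and associative. The ordered set $T^*(z_1z_2)$ consists of a copy of $T^*(z_1)$ followed by a copy of $T^*(z_2)$, and the holonomy of a pointwise product of two paths acts on each copy separately.

Choose $y\in D_0\cap\HH$. Since $x_0\prec y\prec x_1\prec x_0$, there are $z_1\in\PP^-(x_0,x_1)$ with $T^*(z_1)\ne\emptyset$, and $z_2\in\PP^-(x_1,x_0)$. Put $w=z_1z_2$. If the pairs $w^kz_1$, $k\ge1$, lie in distinct components of $\PP$, then finite sets of them have arbitrarily large category, and we are done.

Otherwise, by Step 2, $w^kz_1$ and $w^lz_1$ are joined in $\PP^-(x_0,x_1)$ for some $k<l$. Multiplying by $z_2$ and by powers of $w$, we see that $w^j$ and $w^{j+l-k}$ are joined in $\PP^-(x_0,x_0)$ for every $j>k$. Take $j>k$ divisible by $l-k$ and put $e=w^j$. Then there is a path $\eta$ in $\PP^-(x_0,x_0)$ from $e$ to $e^2$.

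\emph{Step 4: tori.} The paths $\eta e$ and $e\eta$ both go from $e^2$ to $e^3$. The sets $T^*(e^2)$ and $T^*(e^3)$ consist of two and three copies of $T^*(e)\ne\emptyset$. The holonomy of $\eta e$ maps the first copy onto the union of the first two copies, whereas that of $e\eta$ maps it onto the first copy. Let $\lambda$ be the loop which follows $\eta e$ and returns along $e\eta$. Its holonomy $h$ is not the identity. Being increasing, $h$ has infinite order.

For $r\ge1$ define
\[
\Theta\colon\mathbb T^r\to\PP^{\rm h},\qquad \Theta(\theta_1,\dots,\theta_r)=\lambda(\theta_1)\cdots\lambda(\theta_r)\,z_1 .
\]
The holonomy of the image of $(k_1,\dots,k_r)\in\pi_1(\mathbb T^r)$ acts as $h^{k_i}$ on the $i$-th copy of $T^*(e^2)$. By Step 2, $\Theta$ is therefore injective on fundamental groups as a map into $\PP$. If an open set $U$ is contractible in $\PP$, every loop in $\Theta^{-1}(U)$ is thus null-homotopic in $\mathbb T^r$. Then the inclusion of $\Theta^{-1}(U)$ lifts to $\R^r$, so $\Theta^{-1}(U)$ is contractible in $\mathbb T^r$. Hence $\cat_\PP\Theta(\mathbb T^r)\ge\cat\mathbb T^r=r+1$.
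\end{proof}

\begin{proof}[Proof of Theorem~\ref{serre}]
Parts (i) and (ii) follow from Propositions~\ref{equivalence}, \ref{nohorizon} and~\ref{withhorizon}. By Fadell and Husseini \cite[Proposition~3.2]{FH}, the space of paths between two points of a connected non-contractible manifold contains compact sets of arbitrarily large category. So in both cases of (iii), $\PP^-(x_0,x_1)$ contains compact sets $B$ with $\cat_\PP B$ arbitrarily large. Theorem~\ref{main}(ii) gives geodesics with $E\to+\infty$, and these are eventually spacelike.

Replacing $q$ by $\Phi_t(q)$ leaves $\PP$ unchanged and adds $t$ to $\Delta t$. For fixed $B$ and large $\Delta t$,
\[
\max_BF\le\max_BY+\Delta t\,\max_Bc<0 .
\]
By \ref{P2} there are then at least $\cat_\PP B$ geodesics of negative energy, and these are timelike.
\end{proof}

\section{Consequences and examples}\label{consequences}

The existence criterion can be read from the causal structure and the orbits of $K$.

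\begin{corollary}\label{causal}
Under the hypotheses of Theorem~\ref{main}, let $O$ be the orbit of $p$. Then $p$ and $q$ are joined by a geodesic if and only if $q\in I^+(O)\cup I^-(O)$, or $p$ and $q$ lie on the same horizon.
\end{corollary}

\begin{proof}
A geodesic exists if and only if $\PP\ne\emptyset$. By Lemma~\ref{order}, $\PP$ contains a pair with $c\ne0$ exactly when $x_0\prec x_1$ or $x_1\prec x_0$. By Lemma~\ref{box}, it contains a pair with $c=0$ exactly when $x_0$ and $x_1$ lie in the same leaf. If that leaf is open, it contains a point $y$ with $x_0\prec y$, and Lemma~\ref{order} gives $x_0\prec x_1$.
\end{proof}

\begin{corollary}\label{global}
Assume the hypotheses of Theorem~\ref{main}.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=1.2cm]
\item If $M$ is not contractible and $I^+(O)=M$ for every orbit $O$, then any two points are joined by infinitely many geodesics.
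\item If there are no horizons, for instance if $\omega\wedge d\omega\ne0$ wherever $\beta=0$, then $I^+(O)=M$ for every orbit $O$. Moreover, if $p$ and $q$ are not conjugate, the number of connecting geodesics of index $k$ is at least the $k$-th Betti number of the loop space of $M$, over any field.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a), $M$ is a domain and Theorem~\ref{serre}(iii) applies. For (b), note that $\beta$ and $\omega\wedge d\omega$ vanish at every point of a horizon. If there are no horizons, $S$ is a single open leaf, and $y\prec y'$ for all $y,y'$ as in the previous proof. Now apply Theorems~\ref{serre}(i) and~\ref{main}(iii).
\end{proof}

Part (a) also covers simply connected spacetimes which are foliated by horizons. For instance, take $\beta=0$ and let $\omega$ define a smooth foliation of $\mathbb S^5$ with dense leaves \cite{Mei}. By Lemma~\ref{order}, $I^+(O)=M$ for every orbit.

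In the following examples $g_0$ is complete, and $|\omega|_0$ and $\beta$ are bounded. The slices are then complete Cauchy hypersurfaces \cite[Section~5]{BC}, so \ref{C1} holds.

\begin{example}\label{ex1}
Let $(S,g_0)$ be the round sphere $\mathbb S^n$, $n\ge2$, with polar angle $\theta$, and put
\[
\omega=-d(\cos\theta),\qquad \beta=\cos^2\theta .
\]
The metric $g$ is analytic and $\Lambda=1$. The only horizon is the equator, and pairs of negative charge cross it only northwards. The two open hemispheres give the domains, and Corollary~\ref{causal} shows that $M$ is geodesically connected.

In the northern domain, with $\tau=t-1/\cos\theta$,
\[
g=h-\beta\,d\tau^2,\qquad h=\frac{d\theta^2}{\cos^2\theta}+\sin^2\theta\,g_{\mathbb S^{n-1}} .
\]
Let $p$ lie over the north pole, and let $q$ be a point of this domain with $\tau(q)=\tau(p)$. A geodesic from $p$ to $q$ stays in the domain by Lemma~\ref{order}. Since $\beta\dot\tau$ is constant along it, $\tau$ is constant, and its projection is an $h$-geodesic from the pole. These are the meridians, which never meet again. Thus exactly one geodesic joins $p$ to $q$, although $M$ is not contractible.
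\end{example}

\begin{example}\label{ex2}
Let $(S,g_0)$ be the round sphere $\mathbb S^3\subset\mathbb C^2$, and put
\[
f=|z_1|^2-|z_2|^2,\qquad \omega=-\tfrac12\,df,\qquad \beta=f^2 .
\]
Again $g$ is analytic and $\Lambda=1$. The horizon is the torus $\{f=0\}$. The domains lie over the two open solid tori, so neither is contractible. Let $x_0=(1,0)$ and $x_1=(0,1)$. We claim that, for all $t_0$ and $t_1$, exactly one geodesic joins $p$ to $q$. Existence follows from Corollary~\ref{causal}.

Let $\gamma$ be such a geodesic. The Killing field which rotates $z_1$ vanishes at $q$, so it is orthogonal to $\dot\gamma$. Hence $\dot x(0)=(0,re^{i\phi})$ for some $r\ge0$ and $\phi$, and $\gamma$ is fixed by the isometry $(z_1,z_2)\mapsto(\bar z_1,e^{2i\phi}\bar z_2)$. As $x$ reaches $(0,1)$, we must have $r\neq0$ and $x=(\cos\theta,\sin\theta)$ with $\theta$ real. The conservation laws read
\[
c=\dot\theta\sin2\theta-\beta\dot t,\qquad \dot\theta^2=c^2+2E\beta,\qquad \beta=\cos^22\theta .
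\]
By Lemma~\ref{box}, $c>0$ and the torus is crossed exactly once. Since $\dot\theta(0)\ne0$, we have $e:=2E/c^2>-1$, so $\dot\theta$ never vanishes. Thus $\theta$ increases from $0$ to $\pi/2$, and
\[
\Delta t=\int_0^{\pi/2}\frac{\sin2\theta-(1+e\cos^22\theta)^{-1/2}}{\cos^22\theta}\,d\theta .
\]
The integrand is bounded and strictly increasing in $e$, so $\Delta t$ determines $e$. The condition $\int_0^{\pi/2}d\theta/\dot\theta=1$ then determines $c$, and hence $\gamma$.
\end{example}

\begin{example}\label{ex3}
Let $U\subset\R^k$ be a non-empty open set, and put
\[
S=\{(\theta,y)\in\R\times\R^k:\ \theta\ne0\text{ or }y\in U\},\qquad \omega=d\theta,\qquad \beta=0 .
\]
Let $g_0$ be any complete metric on $S$ with $g_0\ge d\theta^2$, and take $x_0=(-1,0)$, $x_1=(1,0)$. A curve from $p$ to $q$ has constant Killing charge exactly when $\theta(s)=2s-1$. The component $t$ is unconstrained, and the only condition on $y\in H^1_0(I,\R^k)$ is $y(1/2)\in U$. Hence $\CK(p,q)$ is the product of $U$ and a Hilbert space. Every finite complex is homotopy equivalent to such a set $U$. Therefore the category in Theorem~\ref{main}(ii) takes every finite positive value, whereas for two points of one domain it is either $1$ or $\infty$ by Theorem~\ref{serre} and \cite{FH}.
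\end{example}

\end{document}
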